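\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Cx}{\C^\times}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\pr}{\operatorname{pr}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\title{The SYZ Transform of 3d Branes is Functorial}
\author{Claude}
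\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chan and Leung attached to a 3d brane over a toric stack a mirror brane over the Gale dual stack, assuming convergence and setting wall-crossing aside. They predicted that restriction to a toric stratum is mirror to inverting components of the potential. For affine branes, a class that contains the Fano ones, we construct the transform with quantum corrections and with no convergence assumption, and we prove the prediction whenever the restricted brane is smooth. Without affineness the prediction is false.
\end{abstract}
\maketitle

\section*{Introduction}

3d mirror symmetry should match the A-type boundary conditions of a complex symplectic stack $X$ with the B-type boundary conditions of a dual stack $X^!$. The basic pairs are $X=T^*C$ and $X^!=T^*C^!$, where $C=[\PP_\Sigma/T_\C]$ is a toric stack and $C^!$ is its Gale dual.

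Chan and Leung \cite{CL} described this matching through 2d mirror symmetry. A 3d brane over $C$ is a $T$-manifold $Y$ with an equivariant map $\pi:Y\to\PP_\Sigma$ and a compatible anticanonical divisor $D$. Their main theorem says that the SYZ mirror $Y^\vee$ is a brane over $C^!$. That is, $Y^\vee$ carries an action of the torus dual to that of $\PP_\Sigma$, together with an equivariant map
\[
F=(W_1,\dots,W_l,\pi^\vee):Y^\vee\to\C^l\times\check T_\C .
\]
Here $W_j$ counts discs through the preimage of the $j$-th toric divisor, and $\pi^\vee$ is the Teleman map. The remaining components $D_0$ of $D$ contribute a potential $W_0$.

In that theorem $Y^\vee$ is the uncorrected moduli space of special Lagrangian tori with flat line bundles. The disc counts are assumed to converge, and wall-crossing is not taken into account. Chan and Leung also predicted \cite[\S1.5]{CL} that the transform is functorial: restricting $Y$ to a closed toric stratum should be mirror to restricting $Y^\vee$ to the open set where the corresponding $W_j$ do not vanish.

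We consider algebraic branes for which $U=Y\setminus D$ is affine, and we establish the following.
\begin{enumerate}[I)]
\item The transform exists on the quantum-corrected mirror, for every K\"ahler parameter.
\item If $Y\setminus D_0\to\PP_\Sigma$ is an affine morphism, the transform commutes with restriction to toric strata.
\item Under the same hypothesis, the predicted mirror of a normal crossing fibre is covered by open subsets of the mirrors of its components.
\end{enumerate}

\subsubsection*{Explanations for I)}
We take for $Y^\vee$ the spectrum of an algebra $A(U)$ with a basis of theta functions, whose structure constants count holomorphic discs. If $U$ is log Calabi--Yau and contains an open torus, this is the SYZ mirror algebra of Keel and Yu \cite{KY}.

\begin{thm}[See Theorem \ref{transform} for the precise version]
For every algebraic brane $Y$ over $C$, the scheme $Y^\vee$ is of finite type, and $F$ is an equivariant morphism on all of $Y^\vee$. No convergence assumption is needed.
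\end{thm}

\subsubsection*{Explanations for II)}
We call a brane \emph{affine} if $Y\setminus D_0\to\PP_\Sigma$ is an affine morphism. This holds when $Y$ is Fano, and when $\pi$ is affine. Our main result is the following.

\begin{thm}[See Theorem \ref{main} for the precise version]
Let $Y$ be an affine brane, and let $Y_1$ be its restriction to the orbit closure of a cone $\sigma\in\Sigma$. If $Y_1$ is smooth, then
\[
Y_1^\vee\cong\{W_j=1\text{ for all }j\in\sigma\}\subset Y^\vee
\]
as branes over the Gale dual of the stratum. If $Y$ is Fano, or more generally relatively Fano, the potentials $W_0$ agree as well.
\end{thm}

Neither the affine nor the relatively Fano hypothesis can be omitted (Examples \ref{counter1} and \ref{counter2}). The theorem comes from a localization formula in which no toric base appears.

\begin{thm}[See Theorem \ref{localization}]
Let $U$ be the complement of smooth divisors $D_i$, crossing normally, in a smooth affine variety, and let the volume form have a simple pole along each of them. Let $W_i$ be the sum of the theta functions of the components of $D_i$. Then inverting the $W_i$ in $A(U)$ gives the mirror algebra of the normal torus bundle of $\bigcap_i D_i$.
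\end{thm}

The idea is that multiplication by a high power of $\prod W_i$ forces every relevant disc into a thin tube around $\bigcap D_i$. We identify this tube holomorphically with a tube in the normal bundle, and then the two sides count the same discs.

\subsubsection*{Explanations for III)}
A singular fibre is not a brane to which the transform applies. We can nevertheless compute the space that \cite{CL} proposes as its mirror.

\begin{thm}[See Theorem \ref{singular}]
Let $Y$ be an affine brane over $\C$ with $\pi^{-1}(0)=\bigcup E_a$. Then $\{W_1=1\}$ has an open cover by the schemes $E_a^\vee\setminus\{W_{E_a}=-1\}$, where $W_{E_a}$ is the potential of the double locus in $E_a$.
\end{thm}

Our setting differs from that of \cite{CL}, and our theorems do not formally contain theirs. We do not treat non-algebraic $Y$ or non-affine $U$. We do not compare $Y^\vee$ with a moduli space of special Lagrangians, and we prove no statement about categories. When the boundary of $U$ is not maximal, $Y^\vee$ is only expected to be the affinization of the mirror.

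\subsection*{Organization of the paper}
Section \ref{sec:branes} defines the branes, formulates the prediction and discusses related works. Section \ref{sec:syz} constructs the transform. Section \ref{sec:loc} proves the localization formula, and Section \ref{sec:funct} derives functoriality from it. The appendix compares $A(U)$ with the algebra of Keel and Yu.

\section{3d branes and their restrictions}\label{sec:branes}

\subsection{Gale duality}
Let $\PP_\Sigma$ be a smooth toric variety with dense torus $T^n_\C$, primitive ray generators $u_1,\dots,u_l$ and toric divisors $H_1,\dots,H_l$. Let $\rho:T_\C\to T^n_\C$ be a homomorphism of tori. Following \cite{CL}, put
\[
C=[\PP_\Sigma/T_\C],\qquad C^!=[(\C^l\times\check T_\C)/\check T^n_\C].
\]
The dual torus $\check T^n_\C$ acts on $\C^l$ by the characters $u_j$, and on $\check T_\C$ through $\check\rho$. We write $\PP_\sigma$ for the affine chart of a cone $\sigma$, and $j\in\sigma$ if $u_j$ is a ray of $\sigma$. We abbreviate ``simple normal crossing'' to snc.

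\subsection{Affine branes}

\begin{df}
A pair $(U,\Omega)$ is \emph{admissible} if $U$ is a smooth affine variety of pure dimension, and $\Omega$ is a nowhere vanishing algebraic volume form with at most simple poles on the boundary of one, hence every, snc compactification.
\end{df}

\begin{df}
An \emph{algebraic brane} over $C$ consists of a smooth quasi-projective $T_\C$-variety $Y$, an equivariant morphism $\pi:Y\to\PP_\Sigma$, and an invariant rational volume form $\Omega$, such that
\begin{enumerate}[(a)]
\item $D=-\operatorname{div}\Omega$ is a reduced snc divisor, and $D=\sum_{j=0}^lD_j$ with $D_0$ effective and $D_j=\pi^*H_j$ for $j\geq1$;
\item $(U,\Omega)$ is admissible, where $U=Y\setminus D$.
\end{enumerate}
The brane is \emph{affine} if $Y\setminus D_0\to\PP_\Sigma$ is an affine morphism. It is \emph{relatively Fano} if each $\pi^{-1}(\PP_\sigma)$ is projective over an affine variety and $D_0$ is ample on it.
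\end{df}

Relatively Fano branes are affine. Since $D_0\sim-K_Y$ over each $\PP_\sigma$, a brane is relatively Fano if $Y$ is a Fano manifold. The same is true if $\pi$ is an affine morphism.

A \emph{K\"ahler parameter} is a locally closed embedding of $Y$ in a projective variety $M$, together with a homomorphism $\kappa:H_2(M,\Z)\to\Cx$. A K\"ahler form $\omega$ on $M$ gives $\kappa(\beta)=\exp(-\int_\beta\omega)$.

\subsection{Restriction to toric strata}\label{sub:res}
Let $\PP_{\Sigma_1}=\bigcap_{j\in\sigma}H_j$ be the orbit closure of $\sigma$. The rays of $\Sigma_1$ correspond to those $k\notin\sigma$ for which $\sigma$ and $u_k$ span a cone of $\Sigma$. Let $Y_1=\bigcap_{j\in\sigma}D_j$ be the scheme-theoretic preimage of $\PP_{\Sigma_1}$.

Suppose that $Y$ is affine as a brane and that $Y_1$ is smooth. Then $Y_1$, with the residue of $\Omega$, is an affine brane over $C_1=[\PP_{\Sigma_1}/T_\C]$. It may be disconnected. We give it the K\"ahler parameter inherited from $Y$.

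On the mirror side, $C_1^!$ is a quotient by the subtorus $\check T_1=\bigcap_{j\in\sigma}\ker u_j$ of $\check T^n_\C$. The $u_j$ with $j\in\sigma$ are part of a basis of the character lattice, so
\begin{equation}\label{slice}
[\{W_j\neq0\text{ for }j\in\sigma\}/\check T^n_\C]=[\{W_j=1\text{ for }j\in\sigma\}/\check T_1].
\end{equation}
The functions $W_k$ indexed by the rays of $\Sigma_1$, together with $\pi^\vee$, map this stack to $C_1^!$. The prediction of \cite[\S1.5]{CL} is that it is the mirror of $Y_1$. There is a second prediction for open toric subvarieties, namely that restriction forgets some of the $W_j$. It will be immediate here, because such a restriction does not change $U$.

\begin{exmp}\label{conic}
Let $Y=\C^2$ and $\pi=xy-1$, with $T_\C=\Cx$ acting with weights $(1,-1)$. On the uncorrected moduli space, $W_1$ jumps across a wall \cite[\S5]{Aur}. The corrected mirror is $\{uv=1+w,\ w\neq0\}$, and $F=(u,w)$; see Example \ref{counter1}. The fibre $\{u=1\}\cong\Cx$ is mirror to $\pi^{-1}(0)\cong\Cx$.
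\end{exmp}

\subsection{Related works}
Mirror algebras with theta bases were constructed by Gross, Hacking and Keel \cite{GHK}, Gross and Siebert \cite{GS}, Keel and Yu \cite{KY}, and Keel, White and Yu \cite{KWY}. Budur \cite{Bud} obtains one from algebraic loop spaces. We do not claim the existence of such an algebra as new. We give a complex analytic construction because the localization argument needs discs that can be transported by a non-algebraic biholomorphism. Our boundary conditions are modelled on the toric tails of \cite{KY} and the boundary regularity condition of \cite{KWY}. The torus action coming from a grading is familiar from \cite{GHK,KY}.

The map $\pi^\vee$ was predicted by Teleman \cite{Tel}, and its fibres are studied in \cite{LLL}. Auroux and Jeffs \cite{Jef} define the Fukaya category of a singular fibre by a localization, and this suggests our Theorem \ref{localization}. Localization of mirror equivalences is also studied in \cite{HS}. The gluing of mirrors of components goes back to the proposal of Doran, Harder and Thompson \cite{DHT}. Functoriality for abstract categorical branes is discussed in \cite{GHM}. We know of no earlier proof of Theorem \ref{localization} or Theorem \ref{main}.

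\section{SYZ construction with quantum corrections}\label{sec:syz}

Let $(U,\Omega)$ be admissible of dimension $d$, with a closed embedding $U\subset\C^N$. Fix a morphism $\jmath$ from $U$ to a projective variety $M$, and let $\Bbbk=\C[H_2(M,\Z)]$, with basis $z^\beta$.

Let $\bar U$ be an snc compactification. A stratum is a connected component of an intersection of boundary components, the empty intersection included. It is \emph{essential} if $\Omega$ has a pole along each of these components. Let $\Sk(U)$ be the set of monomial valuations with positive integer weights at essential strata. It is independent of $\bar U$, as Lemma \ref{local} will also show. It contains the trivial valuation $0$ of each component of $U$. For $P\in\Sk(U)$, let $w(P)\geq0$ be the largest pole order along $P$ of a coordinate on $\C^N$.

``General'' means outside a countable union of proper analytic subsets.

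\subsection{Framed families of discs}
Let $\Delta\subset\C$ be a closed disc with coordinate $t$, and let $\cW=\cW_+\oplus\cW_-$ be the Banach algebra of absolutely convergent Laurent series on $\partial\Delta$. Elements of $\cW_+$ extend holomorphically to the inside. Elements of $\cW_-$ extend to the outside and vanish at $\infty$. Write $\Pi_-$ for the projection to $\cW_-$.

A \emph{disc} with punctures $p_i\in\operatorname{int}\Delta$ is a loop $\gamma\in\cW^N$ with values in $U$ such that $h\gamma\in\cW_+^N$, for a polynomial $h$ whose zeros are among the $p_i$. It extends to a map $\Delta\setminus\{p_i\}\to U$. A \emph{family} of discs is holomorphic as a map to $\cW^N$, with $h$ of bounded degree. We use repeatedly that convergence of $h\gamma$ on $\partial\Delta$ implies convergence on $\Delta$.

\begin{df}
A family $\Gamma(t,y)$ of discs with fixed punctures, parametrized by a ball $\B\subset\C^d$, is \emph{framed} if
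\[
J_\Gamma=\Omega(\partial_{y_1}\Gamma,\dots,\partial_{y_d}\Gamma)
\]
is holomorphic and nowhere zero on $\Delta\times\B$, including at the punctures.
\end{df}

We shrink $\B$ freely. If $\Gamma$ is framed, then by the inverse function theorem every loop in $U$ near $\Gamma(\cdot,y)$ is $\Gamma(t,f(t))$ for a unique $f\in\cW^d$ near the constant $y$. We call this \emph{the chart $\Gamma$}.

\begin{lem}\label{local}
\begin{enumerate}[(a)]
\item In any family of discs with fixed punctures, the value of $\Omega$ on $d$ derivatives with respect to parameters is holomorphic across the punctures.
\item If $\Gamma$ is framed and has a puncture at $0$, then $f\mapsto\ord_t(f\circ\Gamma)$ is an element of $\Sk(U)$, called the \emph{type} of the puncture. Every element of $\Sk(U)$ occurs.
\end{enumerate}
\end{lem}

\begin{proof}
For general values of the parameters, the family extends holomorphically to $\bar U$ near the puncture $t=0$. Take local coordinates $x_i$ at the image point, with boundary $x_1\cdots x_k=0$. Then
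\begin{equation}\label{normal}
x_i\circ\Gamma=t^{m_i}c_i(t,y),
\end{equation}
where $m_i>0$ and $c_i$ is a unit for $i\leq k$, and $m_i=0$ for $i>k$. Let $a_i\geq0$ be the order of vanishing of $\Omega$ along $x_i=0$ as a logarithmic form. The expression in (a) is a unit times $t^{\sum a_im_i}\det(\partial c_i)$. Its negative Laurent coefficients therefore vanish for general parameters, and so identically.

If $\Gamma$ is framed, then $a_i=0$ for $i\leq k$, and $y\mapsto c(0,y)$ is a local biholomorphism. Hence the valuation is monomial with weights $m_i$ at an essential stratum. Conversely, the \emph{monomial family} $x_i=t^{m_i}y_i$ at an essential stratum is framed.
\end{proof}

The next lemma says that a framed family cannot be a limit of families in which bubbling occurs.

\begin{lem}\label{rigid}
Let $\Gamma$ be framed.
\begin{enumerate}[(a)]
\item Let $\Gamma_s(t,y)$ be a family of discs with the same punctures and with $\Gamma_0=\Gamma$. For small $s$ we have $\Gamma_s(t,y)=\Gamma(t,f_s(t,y))$ with $f_s(\cdot,y)\in\cW_+^d$. In particular, $\Gamma_s$ is framed and has the same types.
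\item Let $S\supset\B$ be a finite-dimensional analytic space parametrizing a family of discs with the same punctures that extends $\Gamma$. Near every $y\in\B$ outside a proper analytic subset, all members of this family have the form $\Gamma(t,f(t))$ with $f\in\cW_+^d$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By Lemma \ref{local}(a), $J_{\Gamma_s}$ is holomorphic, so it is nowhere zero on $\Delta$ for small $s$. Cramer's rule gives
\[
\partial_s\Gamma_s=\sum_i b_i\,\partial_{y_i}\Gamma_s .
\]
Each $b_i$ lies in $\cW_+$, by Lemma \ref{local}(a) again. Thus $\Gamma_s(t,y)$ is constant along the flow of $\partial_s-\sum b_i\partial_{y_i}$. Flowing back to $s=0$ gives $f_s$.

(b) In the chart $\Gamma$, the condition $\Pi_-f=0$ defines an analytic subset $S'\supset\B$ of $S$. We must show that $S'$ contains each local irreducible component $S_1\supset\B$ of $S$. Suppose that it does not. Resolve the blow-up of $S_1$ along $\B$, and choose an exceptional divisor dominating $\B$. A local section of this divisor over $\B$, pushed in a general transverse direction, gives a map $(y,s)\mapsto S_1$ that is the identity for $s=0$ and does not land in $S'$. This contradicts (a).
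\end{proof}

\begin{lem}\label{chain}
Consider an invariant of framed families with one puncture. Suppose that it is unchanged by shrinking $\Delta$ and $\B$, by reparametrizing $\B$, and by deformation through framed families. Then it depends only on the type.
\end{lem}

\begin{proof}
In \eqref{normal}, replace $c(t,y)$ by $c(st,y)$ for $0\leq s\leq1$. This deforms $\Gamma$ to a monomial family with the same leading terms $c(0,y)$, in any coordinates adapted to the boundary. Intrinsically, the leading terms are points of the normal torus bundle of the open stratum. The invariant is therefore a locally constant function on this bundle, which is connected.
\end{proof}

\subsection{Counting discs}
Let $\Gamma$ be framed and holomorphic on a neighbourhood of $\Delta$, with a single puncture at the centre $0$, of type $R$. We count the ways in which this puncture splits into $n$ punctures $p=(p_1,\dots,p_n)$.

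\begin{df}
A \emph{boundary condition} is a holomorphic map $g(p,y,\varphi)\in\cW_+^d$, defined near $\{0\}\times\B\times\{0\}\subset\C^n\times\B\times\cW_-^d$, with $g(0,y,0)=y$.

Fix integers $e_i\geq0$ with $e=\sum e_i\geq w(R)$, and put $h_p=\prod(t-p_i)^{e_i}$. A \emph{solution} over $(p,y)$ is a small $\varphi\in\cW_-^d$ for which the loop
\[
\gamma=\Gamma(t,\varphi+g(p,y,\varphi))
\]
satisfies $h_p\gamma\in\cW_+^N$. We write $\cM$ for the space of solutions $(p,y,\varphi)$.
\end{df}

The standard boundary condition is $g=y$. More generally, let $G(p,t,y)$ be a holomorphic family of loops with $G(0,t,y)=\Gamma(t,y)$. By the inverse function theorem, the loops $G(p,t,y+\varphi(t))$ are those of a boundary condition. We call it \emph{the condition $G$}.

\begin{lem}\label{finite}
Near $(0,y_0,0)$, the space $\cM$ is a finite-dimensional analytic space. If $y_0$ is outside a proper analytic subset, then $\cM$ is finite over the $(p,y)$-space near this point, and its part over $p=0$ is $\{\varphi=0\}$.
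\end{lem}

\begin{proof}
The $N\times d$ matrix $t^e\partial_y\Gamma(t,y_0)$ is holomorphic near $\Delta$ and has rank $d$ for $t\neq0$. By the Smith normal form there are a holomorphic matrix $L(t)$ and an integer $k\geq0$ with $L\,t^e\partial_y\Gamma=t^kI_d$.

Every solution satisfies $\Pi_-(Lh_p\gamma)=0$. The derivative of this equation in $\varphi$ is $\varphi\mapsto\Pi_-(t^k\varphi)$, which is onto $\cW_-^d$ with finite-dimensional kernel. So the equation defines a finite-dimensional manifold, and $\cM$ is an analytic subset of it.

Apply Lemma \ref{rigid}(b) to the part of $\cM$ over $p=0$. It gives $\varphi+g\in\cW_+^d$, that is, $\varphi=0$. Hence $(0,y_0,0)$ is isolated in its fibre, and the map is finite near it.
\end{proof}

Away from a proper analytic subset of the base, the $p_i$ are distinct and $\cM$ is a covering space, possibly empty. For fixed $p=p^0$, a sheet of the covering is a family $\Gamma_1(t,y)$ of discs. Call the sheet \emph{regular} if $\Gamma_1$ is framed and, in the chart $\Gamma_1$, the boundary condition takes the form
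\begin{equation}\label{regular}
f=\psi+g_1(p,y,\psi),\qquad \psi\in\cW_-^d,\quad g_1\in\cW_+^d,\quad g_1(p^0,y,0)=y .
\end{equation}

\begin{lem}\label{reg}
There are nonempty open sets, arbitrarily near $(0,y_0)$, over which all sheets are regular.
\end{lem}

\begin{proof}
Put $p=\epsilon p'$ for a general direction $p'$, and let $y$ be near a general point. Then $\cM$ is a covering for small $\epsilon\neq0$. Its sheets are therefore holomorphic in $(\epsilon^{1/q},y)$ for some $q$, and they have $\varphi=0$ at $\epsilon=0$.

Thus $\Gamma_1\to\Gamma$ in $\cW^N$ as $\epsilon\to0$, together with the $y$-derivatives. By Lemma \ref{local}(a), $J_{\Gamma_1}\to J_\Gamma$ on all of $\Delta$, so $\Gamma_1$ is framed. The derivative of the change of chart from $\Gamma$ to $\Gamma_1$ tends to the identity. The inverse function theorem then gives \eqref{regular}. Finally, regularity is an open condition.
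\end{proof}

A solution $\gamma$ has contact data at each $p_i$, namely a stratum of $\bar U$ and orders of tangency. It also has a class $\beta\in H_2(M,\Z)$, obtained by gluing $\jmath\circ\gamma$ to $\jmath\circ\Gamma(\cdot,y)$ along their nearby boundaries. These data are generically constant on each irreducible component of $\cM$. By Lemma \ref{reg}, over a general point they are the types of a framed family.

\begin{df}
For $P_1,\dots,P_n\in\Sk(U)$, choose $e_i\geq w(P_i)$. Let $\chi(P_1,\dots,P_n;R,\beta)$ be the number of solutions of types $P_1,\dots,P_n$ and class $\beta$ over a general $(p,y)$ near $(0,y_0)$.
\end{df}

\begin{lem}\label{indep}
This number depends only on the $P_i$, $R$ and $\beta$.
\end{lem}

\begin{proof}
Enlarging the $e_i$ does not change the solutions of the given types. The count is locally constant in $y_0$ on the complement of a proper analytic subset, so it is independent of $y_0$.

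\emph{Shrinking the disc.} Let $\Delta'\subset\Delta$ be a smaller disc. On $\Delta\setminus\operatorname{int}\Delta'$, a solution is close to $\Gamma$, so it equals $\Gamma(t,f(t))$ with $f$ holomorphic there. Write $f=f_++\psi$, where $f_+$ is holomorphic on $\Delta$, and $\psi$ is holomorphic outside $\Delta'$ and vanishes at $\infty$. The boundary condition says that $f_+=g(p,y,\psi|_{\partial\Delta})$. So solutions on $\Delta$ are the same as solutions on $\Delta'$ for the boundary condition
\begin{equation}\label{induced}
g'(p,y,\psi)=g(p,y,\psi|_{\partial\Delta})|_{\partial\Delta'} .
\end{equation}

\emph{Deformation.} Let $\Gamma$ and $g$ depend holomorphically on a parameter $s$. Using Lemma \ref{rigid}(a), the proof of Lemma \ref{finite} applies with $s$ added to the base. Fix $s_1$ near a given $s_0$, and take a general $(p,y)$ at which the solutions for $s_1$ are regular.

Keep $p$ fixed and vary $(s,y)$. By Lemma \ref{rigid}(b), a solution near the sheet $\Gamma_1$ has $\psi=0$ in \eqref{regular}. Conversely, $\psi=0$ gives a solution. So each solution deforms uniquely, with the same types and class. The count for $s_1$ therefore equals the count over a general $(s,p,y)$, and it is locally constant in $s$.

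The conditions $(1-s)y+sg$ join $g$ to the standard one. Lemma \ref{chain} now finishes the proof.
\end{proof}

\begin{lem}\label{convex}
Suppose that $\chi(P_1,\dots,P_n;R,\beta)\neq0$. Then $R(f)\geq\sum P_i(f)$ for all $f\in\cO(U)$, with equality if $f$ is a unit. Also $w(R)\leq\sum w(P_i)$.
\end{lem}

\begin{proof}
Along a solution, $\prod(t-p_i)^{-P_i(f)}f\circ\gamma$ is holomorphic on $\Delta$. Let $p\to0$. For a unit, apply this to $f$ and to $f^{-1}$. For the last assertion, use $\prod(t-p_i)^{w(P_i)}\gamma$.
\end{proof}

Let $A(U)$ be the free $\Bbbk$-module with basis $\theta_P$, $P\in\Sk(U)$. By Lemmas \ref{finite} and \ref{convex}, the sum
\begin{equation}\label{product}
\theta_{P_1}\cdots\theta_{P_n}=\sum_{R,\beta}\chi(P_1,\dots,P_n;R,\beta)\,z^\beta\theta_R
\end{equation}
is finite.

\begin{prop}\label{algebra}
Formula \eqref{product} makes $A(U)$ a commutative associative algebra. Its unit is the sum of the elements $\theta_0$ over the components of $U$.
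\end{prop}

\begin{proof}
The count is symmetric in the $P_i$. For associativity we show that, for $n\geq3$,
\begin{equation}\label{assoc}
\chi(P_1,\dots,P_n;R,\beta)=\sum_{Q,\ \beta'+\beta''=\beta}\chi(P_1,P_2;Q,\beta')\,\chi(Q,P_3,\dots,P_n;R,\beta'').
\end{equation}
The part of $\cM$ over $p_1=p_2$ is the solution space for $n-1$ punctures. Choose a general point $(p^0,y^0)$ of this locus over which its sheets are regular. Fix $p_3,\dots,p_n$, and let $(p_1,p_2,y)$ vary nearby. Since $\cM$ is finite over the base, each solution is then close to one of these sheets $\Gamma_1$.

Let $Q$ be the type of $\Gamma_1$ at $p_1^0$, and let $\Delta'$ be a small disc around $p_1^0$. Apply Lemma \ref{rigid}(b) on small discs around $p_3,\dots,p_n$. It shows that a solution near $\Gamma_1$ equals $\Gamma_1(t,f(t))$ on $\Delta\setminus\operatorname{int}\Delta'$, with $f$ holomorphic. In particular its types at $p_3,\dots,p_n$ are those of $\Gamma_1$.

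As in \eqref{induced}, with $g_1$ in place of $g$, these solutions are the solutions of a boundary condition for $\Gamma_1$ on $\Delta'$. Exactly $\chi(P_1,P_2;Q,\beta')$ of them have types $P_1,P_2$ and class $\beta'$ relative to $\Gamma_1$. Summing over the sheets gives \eqref{assoc}.

For the unit, take $n=2$, $e_2=0$ and the condition $G=\Gamma(t-p_1,y)$. Translate $p_1$ to the origin and apply Lemma \ref{rigid}(b). The only solution is $\Gamma(t-p_1,y)$ itself. It has types $R,0$ and class $0$.
\end{proof}

Some products can be read off from a partial compactification. Let $Y'\supset U$ be smooth with snc complement, and suppose that $\jmath$ extends to $Y'$. Types centred in $Y'$ are monomial along $Y'\setminus U$. For such types, call $R$ a \emph{sum} of the $P_i$ if its centre lies in the centre of every $P_i$, and its weight along each boundary component is the sum of their weights.

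\begin{lem}\label{classical}
Suppose that $Y'$ is closed in $\C^{N_1}\times\PP^{N_2}$, and that the hyperplane $X_0=0$ of $\PP^{N_2}$ cuts out a divisor $H$ disjoint from $U$. Let $P_1,\dots,P_n$ be centred in $Y'$. Then
\[
\theta_{P_1}\cdots\theta_{P_n}=\sum_{R\text{ a sum of the }P_i}\theta_R+(\text{other terms}),
\]
where the other terms are multiples of $\theta_R$ with $R$ centred in $Y'$ and $R(H)<\sum P_i(H)$. If $Y'$ is affine, there are no other terms.
\end{lem}

\begin{proof}
Along a solution, the coordinates of $\C^{N_1}$ are holomorphic. So are the functions $\prod_i(t-p_i)^{P_i(H)}X_j/X_0$. Letting $p\to0$ shows that $R$ is centred in $Y'$ and that $R(H)\leq\sum P_i(H)$. If equality holds, the limits of the latter functions have no common zero for general $y$. The solutions then converge to $\Gamma(\cdot,y)$ uniformly as maps to $Y'$.

In that case $\beta=0$. Take $\Gamma$ monomial in a small coordinate chart. The solutions stay in the chart, and counting the zeros of each $x_j\circ\gamma$ shows that $R$ is a sum of the $P_i$. Use the condition $G$ given by
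\[
x_j=y_j\prod_i(t-p_i)^{m_j(P_i)},
\]
where $m_j(P_i)$ is the weight of $P_i$ along $x_j=0$, and is zero if this is not a boundary component. For a solution of the given types, $y_j+\varphi_j$ is holomorphic on $\Delta$. So $\varphi=0$, and there is exactly one solution. If $Y'$ is affine, take $N_2=0$ and $H=0$.
\end{proof}

\begin{lem}\label{fg}
The $\Bbbk$-algebra $A(U)$ is finitely generated.
\end{lem}

\begin{proof}
Since $U$ is affine, it has an snc compactification $\bar U$ that maps to $M$ and carries a very ample effective divisor $H$ whose support is the whole boundary. Apply Lemma \ref{classical} with $Y'=\bar U$. Let $P\neq0$, and let $P'$ have the same centre and all weights equal to one. Let $P''$ be obtained from $P$ by lowering each weight by one. Then $\theta_{P'}\theta_{P''}=\theta_P$, up to terms of smaller order along $H$. By induction, the finitely many types with all weights one generate $A(U)$.
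\end{proof}

\subsection{The mirror brane}
Suppose that $T_\C$ acts on $U$ preserving $\Omega$, and let $\lambda$ be a cocharacter. If $\Gamma$ is framed with a puncture of type $P$ at $0$, then $\lambda(t)\Gamma(t,y)$ is framed. By Lemmas \ref{rigid}(a) and \ref{chain}, its type depends only on $P$ and $\lambda$. We denote it by $P+\lambda$. This defines an action of the cocharacter lattice on $\Sk(U)$. Let $\theta_\lambda$ be the sum of the $\theta_{0+\lambda}$ over the components of $U$.

\begin{prop}\label{teleman}
We have $\theta_\lambda\theta_P=z^\beta\theta_{P+\lambda}$ for some $\beta$. In particular, $\theta_\lambda$ is a unit.
\end{prop}

\begin{proof}
Multiplication by $\lambda(t-p_1)$ is a bijection from solutions of the standard condition for $\Gamma$ to solutions of the condition $G=\lambda(t-p_1)\Gamma(t,y)$. It adds $\lambda$ to the type at $p_1$. Near $p_2$, it multiplies by a holomorphic map to $T_\C$. This map can be deformed to the identity, so the type at $p_2$ is unchanged by Lemma \ref{rigid}(a). Hence
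\[
\sum_\beta\chi(P_1+\lambda,P_2;R+\lambda,\beta)=\sum_\beta\chi(P_1,P_2;R,\beta).
\]
Take $P_1=0$ and $P_2=P$. The right side is $1$ if $R=P$ and is $0$ otherwise. All the counts are nonnegative integers, so the formula follows.
\end{proof}

For a component $E$ of $D$, write $\theta_E$ for $\theta_{\ord_E}$. It plays the role of the count of discs that meet $E$ once.

\begin{thm}\label{transform}
Let $Y$ be an algebraic brane over $C$ with K\"ahler parameter $\kappa$, and put $Y^\vee=\spec(A(U)\otimes_\kappa\C)$. Then the following hold.
\begin{enumerate}[(i)]
\item $Y^\vee$ is an affine scheme of finite type. It has an action of $\check T^n_\C$ for which $\theta_P$ has weight $\pi_*P$, where $\langle m,\pi_*P\rangle=P(\pi^*m)$ for characters $m$ of $T^n_\C$.
\item The units $\theta_\lambda$, for $\lambda$ in a basis of the cocharacter lattice of $T_\C$, define a morphism $\pi^\vee:Y^\vee\to\check T_\C$. For connected $Y$, changing the basis changes $\pi^\vee$ by a translation.
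\item Put $W_j=\sum_{E\subset D_j}\theta_E$ for $0\leq j\leq l$. Then $W_0$ is invariant, and
\[
F=(W_1,\dots,W_l,\pi^\vee):Y^\vee\to\C^l\times\check T_\C
\]
is $\check T^n_\C$-equivariant.
\end{enumerate}
\end{thm}

\begin{proof}
The functions $\pi^*m$ are units on $U$, so (i) follows from Lemmas \ref{convex} and \ref{fg}. Part (ii) follows from Proposition \ref{teleman}. The divisor of $\pi^*m$ on $Y$ is $\sum_{j\geq1}\langle m,u_j\rangle D_j$. Hence $W_j$ has weight $u_j$ and $W_0$ has weight zero. Since $\pi$ is equivariant, $\theta_\lambda$ has weight $\rho\circ\lambda$. This proves (iii).
\end{proof}

The translation in (ii) corresponds to the additive constant of the moment map in \cite{CL}. The scheme $Y^\vee$ may be singular. An equivariant embedding in a representation gives its smooth locus a K\"ahler form for which the action of the compact torus $\check T^n$ is Hamiltonian.

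\section{Strata and localization}\label{sec:loc}

In this section $Y\subset M$ is a smooth \emph{affine} $T_\C$-variety, and $D=\sum_{i\in I}D_i$ is a reduced snc divisor with $I\neq\varnothing$. The $D_i$ may be reducible. We assume that $(U,\Omega)$ is admissible, where $U=Y\setminus D$, and that $\Omega$ is invariant and has a pole along every component of $D$. We also assume that each $D_i$ is smooth along
\[
Z=\bigcap_{i\in I}D_i .
\]

Let $\pr:\cN=\bigoplus_i\cO(D_i)|_Z\to Z$ be the normal bundle, and let $\cN^\times$ be the complement of its coordinate hyperplane bundles. With fibre coordinates $\nu_i$, the form
\[
\Omega_{\cN}=\Res_Z\Omega\wedge\bigwedge_id\nu_i/\nu_i
\]
makes $\cN^\times$ admissible. We fix its sign so that it has the same residue on $Z$ as $\Omega$. Curve classes for $\cN^\times$ are taken with respect to $\cN^\times\to Z\subset M$.

Put $W_i=\sum_{E\subset D_i}\theta_E$ and $W=\prod_iW_i$. For a component $Z_c$ of $Z$, let $kv_c$ be the monomial type at $Z_c$ with all weights equal to $k$. By Lemma \ref{classical},
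\begin{equation}\label{Wk}
W^k=\sum_c\theta_{kv_c}\qquad(k\geq1).
\end{equation}
Define $W_i'$ and $W'$ in $A(\cN^\times)$ in the same way, using $\cN$ in place of $Y$. Then $W'_i=\theta_{\lambda_i}$, where $\lambda_i$ scales $\nu_i$. So $W_i'$ is a unit by Proposition \ref{teleman}.

\subsection{Polynomial tubes}
Embed $Y$ equivariantly as a closed subvariety of a representation with diagonal coordinates $y_j$, and put $\|y\|=\max(1,\max_j|y_j|)$. Choose weight vectors $g_1,\dots,g_q$ that generate the ideal of $Z$. For an integer $a\geq0$, set
\[
\tau(y)=\|y\|^a\max_b|g_b(y)|,\qquad\tau'(z,\nu)=\|z\|^a\max_b|dg_b(\nu)| .
\]
Give $M$ the distance induced by a real algebraic embedding in a Euclidean space.

\begin{lem}\label{tube}
For some $a$ and $\epsilon>0$, there is a biholomorphism $\Psi$ from an open subset of $Y$ containing $\{\tau<\epsilon\}$ onto an open subset of $\cN$ containing $\{\tau'<\epsilon\}$, with the following properties. Write $r=\pr\circ\Psi$.
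\begin{enumerate}[(a)]
\item $\Psi$ is the identity on $Z$. It matches $D_i$ with $\{\nu_i=0\}$, and it intertwines the vector fields that generate the two $T_\C$-actions.
\item The ratios $\Psi^*\Omega_\cN/\Omega$, $\|r(y)\|/\|y\|$ and $\tau'(\Psi(y))/\tau(y)$ are bounded, and so are their inverses.
\item $\operatorname{dist}_M(y,r(y))$ is bounded by a constant times $\tau(y)$.
\end{enumerate}
\end{lem}

\begin{proof}
A locally bounded semialgebraic function on a closed semialgebraic subset of a Euclidean space has at most polynomial growth. Indeed, its supremum over a ball is a semialgebraic function of the radius, and such functions grow at most polynomially \cite[\S2.6]{BCR}. Apply this to $1/\max|g_b|$ on the complement of an open semialgebraic neighbourhood of $Z$. It follows that the neighbourhood contains $\{\tau<\epsilon\}$ for large $a$ and small $\epsilon$. The same holds in $\cN$.

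Since $Z$ is affine, $TZ$ has an equivariant algebraic complement $K$ in the trivial bundle given by the ambient representation. The map $(z,k)\mapsto z+k$ on $K$ is \'etale along the zero section. Inverting it gives a holomorphic semialgebraic retraction $r$ onto $Z$.

Write $\cO(D_i)$ as an equivariant direct summand of a trivial bundle on $Y$, with projector $\varpi_i$ and canonical section $s_i$. Near $Z$, set
\[
\Psi(y)=\bigl(r(y),\ (\varpi_i(r(y))\,s_i(y))_{i\in I}\bigr).
\]
This map is the identity on $Z$, and it induces the identity on the normal bundle. Both $\Psi$ and the map $(z,k)\mapsto z+k$ are injective local biholomorphisms on semialgebraic neighbourhoods of $Z$, as in the proof of the Nash tubular neighbourhood theorem \cite[\S8.9]{BCR}.

Property (a) holds near $Z$ by construction. The ratios in (b) tend to $1$ along $Z$. For the last of them, this is because $dg_b$ is the linear term of $g_b$ and the $dg_b$ span the conormal bundle. So (a) and (b) hold on a semialgebraic neighbourhood of $Z$. On a smaller closed one, $\operatorname{dist}_M(y,r(y))/\max|g_b(y)|$ is locally bounded, and hence has polynomial growth. Now take $a$ large and $\epsilon$ small.
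\end{proof}

\subsection{Deep types}
Let $\mathcal F$ be the finite set of products of some $g_b$ with a monomial of degree at most $a$. Then $\tau=\max_{f\in\mathcal F}|f|$. Define the \emph{depth} of $P\in\Sk(U)$ by
\[
\delta(P)=\min_{f\in\mathcal F}P(f).
\]
It is the order of vanishing of $\tau$ along a general member of a framed family of type $P$. Call $P$ \emph{deep} if $\delta(P)\geq1$. Make the same definitions on $\cN^\times$, using $\tau'$.

By Lemma \ref{convex},
\begin{equation}\label{super}
\chi(P_1,\dots,P_n;R,\beta)\neq0\quad\Longrightarrow\quad\delta(R)\geq\sum\delta(P_i).
\end{equation}
So the deep theta functions span subalgebras without unit, $\mathfrak a\subset A(U)$ and $\mathfrak a'\subset A(\cN^\times)$. Since $\delta(v_c)=1$, formulas \eqref{Wk} and \eqref{super} give
\begin{equation}\label{absorb}
W\in\mathfrak a,\qquad\text{and}\qquad W^k\xi\in\mathfrak a\ \text{ for each $\xi\in A(U)$ and all large $k$.}
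\end{equation}
The same holds for $W'$ and $\mathfrak a'$.

Let $\Gamma$ be framed of deep type $P$. After shrinking $\Delta$, it lies in the tube. By Lemma \ref{tube}(b), the coordinates of $\Psi\circ\Gamma$ have at worst poles at $0$. Also $J_{\Psi\circ\Gamma}/J_\Gamma$ is bounded and has bounded inverse, so $\Psi\circ\Gamma$ is framed. By Lemmas \ref{rigid}(a) and \ref{chain}, its type depends only on $P$. We denote it by $\Psi_*P$. It has the same depth as $P$. The same construction applies to $\Psi^{-1}$, so $\Psi_*$ is a bijection between the deep types on the two sides.

\begin{prop}\label{deep}
The map $\theta_P\mapsto\theta_{\Psi_*P}$ is an isomorphism of $\Bbbk$-algebras $\Psi_*:\mathfrak a\to\mathfrak a'$. If $f$ is a unit on $Y$, then $P(f)=(\Psi_*P)(\pr^*(f|_Z))$ for every deep $P$.
\end{prop}

\begin{proof}
Let $P_1,P_2,R$ be deep, and let $\Gamma$ be framed of type $R$. Given $\epsilon_1>0$, shrink $\Delta$ until $\tau\circ\Gamma<\epsilon_1$.

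Let $\gamma$ be a solution of types $P_1,P_2$. For each $f\in\mathcal F$, the function $f\circ\gamma$ is holomorphic on all of $\Delta$, because the $P_i$ are deep. On $\partial\Delta$ it is close to $f\circ\Gamma$. The maximum principle gives $\tau\circ\gamma<2\epsilon_1$ on $\Delta$. So for small $\epsilon_1$ the whole disc lies in the tube, and $\Psi\circ\gamma$ is a solution for $\Psi\circ\Gamma$ with the same $g$. The same argument applies to $\Psi^{-1}$. This gives a bijection between solutions of types $P_i$ and solutions of types $\Psi_*P_i$.

It remains to compare classes. Write $\Psi\circ\gamma=(z(t),\nu(t))$. The maps
\[
t\mapsto\Psi^{-1}(z(t),s\nu(t)),\qquad0\leq s\leq1,
\]
form a homotopy in $Y$ from $r\circ\gamma$ to $\gamma$. Since $\tau\circ\gamma$ tends to zero at the punctures, Lemma \ref{tube}(b),(c) shows that the homotopy extends continuously over them as a map to $M$. There is a similar homotopy for $\Gamma$, and the two are close on $\partial\Delta$. So corresponding solutions have the same class.

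Finally, $P(f)$ is the winding number of $f\circ\Gamma$ on $\partial\Delta$, for $\Gamma$ of type $P$. The homotopy in $Y$ preserves this number.
\end{proof}

\begin{thm}\label{localization}
There is an isomorphism of $\Bbbk$-algebras
\[
\iota:A(U)[W^{-1}]\xrightarrow{\ \sim\ }A(\cN^\times)
\]
that extends $\Psi_*$ and sends $W_i$ to $W_i'$. For each cocharacter $\lambda$ of $T_\C$, the element $\iota(\theta_\lambda)$ equals $\theta_\lambda$ up to a factor $z^\beta$ on each component of $\cN^\times$.
\end{thm}

\begin{proof}
By Lemma \ref{tube}(a), $\Psi_*$ preserves the weights of monomial types centred at a component of $Z$. By Lemma \ref{classical}, it follows that $\Psi_*W=W'$ and $\Psi_*(W_iW)=W_i'W'$. Using \eqref{absorb}, define
\[
\iota(\xi)=\Psi_*(W^k\xi)\,(W')^{-k}\qquad(k\gg0).
\]
By Proposition \ref{deep}, this is independent of $k$ and is multiplicative. It sends $W_i$ to $W'_i$, so it extends to $A(U)[W^{-1}]$. The same formula with $\Psi_*^{-1}$ defines an inverse.

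Let $\Gamma_k$ be a monomial family of type $kv_c$. The elements of $\mathcal F$ are weight vectors. So there is an integer $b$, independent of $k$, such that
\[
\tau(\lambda(s)\Gamma_k(t,y))=O(|t|^{k-b})\qquad\text{for }|t|\leq|s|\leq1 .
\]
For $k>b$ and small $t$, this part of the $\lambda$-orbit lies in the tube. Lemma \ref{tube}(a) then gives $\Psi(\lambda(t)\Gamma_k)=\lambda(t)\Psi(\Gamma_k)$. Hence $\Psi_*(kv_c+\lambda)=\Psi_*(kv_c)+\lambda$. Applying Proposition \ref{teleman} to \eqref{Wk} on both sides gives the last assertion.
\end{proof}

\section{Functoriality of the transform}\label{sec:funct}

\subsection{Strata cut out by functions}
We keep the setting of Section \ref{sec:loc}. Suppose in addition that each $D_i$ is the divisor of a function $\pi_i\in\cO(Y)$. For deep $P$, let $r_*P$ be the restriction of $\Psi_*P$ to $\cO(Z)$.

\begin{prop}\label{fibre}
There is an isomorphism
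\[
\bar\iota:A(U)/(W_i-1:i\in I)\xrightarrow{\ \sim\ }A(Z)
\]
that sends $\theta_P$ to $\theta_{r_*P}$ for every deep $P$. It preserves the gradings given by units on $Y$. It sends $\theta_\lambda$ to $\theta_\lambda$ up to a factor $z^\beta$ on each component of $Z$.
\end{prop}

\begin{proof}
The $d\pi_i$ identify $\cN^\times$ with $Z\times(\Cx)^I$, so $\Sk(\cN^\times)=\Sk(Z)\times\Z^I$. Compute the structure constants using products of framed families and of boundary conditions. In each factor $\Cx$ the orders add, and there is exactly one solution, as in Lemma \ref{classical}. Hence
\[
A(\cN^\times)=A(Z)[(W_i')^{\pm1}:i\in I],\qquad\theta_{(Q,m)}=\theta_Q\prod_i(W_i')^{m_i}.
\]
Set $W_i'=1$ in Theorem \ref{localization}. The statement on gradings follows from Proposition \ref{deep}. The statement on $\theta_\lambda$ follows from Theorem \ref{localization}, because $\pr$ is equivariant.
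\end{proof}

We next follow the theta functions of divisors that lie outside $Y$.

\begin{lem}\label{divisors}
Let $Y'\subset M$ be a smooth variety that contains $Y$ as a dense open subset. Suppose that $Y'\setminus U$ is an snc divisor and that $\Omega$ has a pole along each of its components. Assume one of the following:
\begin{enumerate}[(i)]
\item $Y'$ is affine;
\item $Y'$ is projective over an affine variety, the reduced divisor $Y'\setminus Y$ is ample, and each $\pi_i$ extends to a regular function on $Y'$ that vanishes on no component of $Y'\setminus Y$.
\end{enumerate}
Then, for every component $E$ of $Y'\setminus Y$,
\[
\bar\iota(\theta_E)=\sum_B\theta_B ,
\]
where $B$ runs over the components of $E\cap\bar Z$, and $\bar Z$ is the closure of $Z$ in $Y'$.
\end{lem}

\begin{proof}
Let $P_{B,k}$ be the monomial type at $B$ with weight $1$ along $E$ and weight $k$ along each $D_i$. We first show that
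\begin{equation}\label{EW}
\theta_EW^k=\sum_B\theta_{P_{B,k}} .
\end{equation}
In case (i), this follows from \eqref{Wk} and Lemma \ref{classical}.

In case (ii), apply Lemma \ref{classical} with $H$ a multiple of $Y'\setminus Y$. Any other term $\theta_R$ has $R(H)=0$, so $R$ is centred in $Y$. By Lemma \ref{convex}, $R(\pi_i)=k$ for all $i$. Hence $R$ is centred at a component of $Z$, and $z=\Gamma(0,y)$ is a general point of that component.

Suppose that there are solutions $\gamma$ converging to $\Gamma(\cdot,y)$ as $p\to0$. In the coordinates of $Y$, write $\gamma=\sum_{j\geq-e}c_j(t-p_1)^j$. There is a pole at $p_1$, and it disappears in the limit. So
\[
\eta=\max_{j<0}|c_j|^{1/|j|}
\]
is positive and tends to zero. A subsequence of the maps $s\mapsto\gamma(p_1+\eta/s)$ converges to a nonconstant polynomial map $\C\to Y$ that sends $0$ to $z$. The functions $\pi_i\circ\gamma$ are holomorphic on $\Delta$ and converge to $\pi_i\circ\Gamma$, which vanishes at $0$. Therefore this polynomial curve lies in $Z$.

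As $z$ is general, we obtain a generically finite dominant map from some $\C\times S$ to a component of $Z$. The pullback of $\Res_Z\Omega$ is a nonzero regular top form. It therefore has a pole of order at least two along $\{\infty\}\times S$. But the pullback of a logarithmic form is logarithmic. This contradiction proves \eqref{EW}.

Now let $\Gamma_k$ be a monomial family of type $P_{B,k}$. The coordinates of $Y$ have poles of bounded order along $E$, and the $g_b$ vanish on $Z$. So $\tau\circ\Gamma_k=O(|t|^{k-b})$ with $b$ independent of $k$, and $P_{B,k}$ is deep for large $k$. By Lemma \ref{tube}(c), $r\circ\Gamma_k$ agrees with $\Gamma_k$ in $M$ up to $O(|t|^{k-b})$. For $k\geq b+2$, it therefore meets $E$ with order one, at a general point of $B$. Hence $r_*P_{B,k}=\ord_B$. Apply $\bar\iota$ to \eqref{EW}.
\end{proof}

\subsection{Restriction of affine branes}
We return to the notation of Section \ref{sec:branes}.

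\begin{thm}\label{main}
Let $Y$ be an affine brane over $C$, with any K\"ahler parameter. Let $\sigma\in\Sigma$ be a cone for which $Y_1=\bigcap_{j\in\sigma}D_j$ is smooth. Then there is a $\check T_1$-equivariant isomorphism of schemes
\[
\{W_j=1\text{ for all }j\in\sigma\}\cong Y_1^\vee
\]
with the following properties.
\begin{enumerate}[(i)]
\item For each ray $k$ of $\Sigma_1$, the function $W_k$ of $Y$ restricts to the function $W_k$ of $Y_1$.
\item The Teleman maps agree, up to a translation for each connected component of $Y_1$.
\item If $Y$ is relatively Fano, then the potential $W_0$ of $Y$ restricts to that of $Y_1$.
\end{enumerate}
In particular, the mirror of $Y_1$ is the brane \eqref{slice} over $C_1^!$.
\end{thm}

\begin{proof}
We may assume that $\sigma\neq0$. The variety $Y_\sigma=\pi^{-1}(\PP_\sigma)\setminus D_0$ is affine, and $Y_\sigma\setminus U=\sum_{j\in\sigma}D_j$. On $Y_\sigma$, each of these $D_j$ is the divisor of the pullback $\pi_j$ of a toric coordinate on $\PP_\sigma$. Since $D$ is snc and $Y_1$ is smooth, each $D_j$ is smooth along $Z=Y_1\cap Y_\sigma$. Moreover, $Z$ is the complement of the anticanonical divisor of the brane $Y_1$.

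Apply Proposition \ref{fibre} to $Y_\sigma$ and specialize by $\kappa$. This gives the isomorphism and (ii). The characters in $\sigma^\perp$ pull back to units on $Y_\sigma$, and they define the $\check T_1$-action on both sides. So the isomorphism is equivariant.

For (i), let $\sigma'$ be the cone spanned by $\sigma$ and $u_k$. Apply Lemma \ref{divisors}(i) to the affine variety $Y'=\pi^{-1}(\PP_{\sigma'})\setminus D_0$, and sum over the components of $D_k$. For (iii), apply Lemma \ref{divisors}(ii) to $Y'=\pi^{-1}(\PP_\sigma)$, and sum over the components of $D_0$.
\end{proof}

A locally closed toric subvariety is an open toric subvariety of an orbit closure. So Theorem \ref{main} and the observation in \S\ref{sub:res} cover all of them.

\subsection{Singular fibres}
Let $Y$ be an affine brane over $\PP_\Sigma=\C$, with $D_1=\sum_aE_a$. Let $E_a^\circ$ be the complement in $E_a$ of the other components of $D$, and put $E_a^\vee=\spec(A(E_a^\circ)\otimes_\kappa\C)$. Let $W_{E_a}=\sum_B\theta_B$, where $B$ runs over the components of the $E_a\cap E_b$ with $b\neq a$.

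\begin{thm}\label{singular}
The fibre $\{W_1=1\}\subset Y^\vee$ is covered by the open sets $\{\theta_{E_a}\neq0\}$, and
\[
\{W_1=1,\ \theta_{E_a}\neq0\}\cong E_a^\vee\setminus\{W_{E_a}=-1\}.
\]
\end{thm}

\begin{proof}
The sets cover because $W_1=\sum\theta_{E_a}$. Both $W_1$ and $\theta_{E_a}$ have weight one. Rescaling by $\check T^1_\C$ therefore identifies the left side with $\{\theta_{E_a}=1,\ W_1\neq0\}$.

The variety $Y\setminus(D_0\cup\bigcup_{b\neq a}E_b)$ is affine, and on it $E_a$ is the divisor of $\pi$. Proposition \ref{fibre} identifies $\{\theta_{E_a}=1\}$ with $E_a^\vee$. By Lemma \ref{divisors}(i) with $Y'=Y\setminus D_0$, the function $W_1$ becomes $1+W_{E_a}$.
\end{proof}

For $Y=\C^m$ and $\pi=x_1\cdots x_m$, each of these open sets is the complement of the hypersurface $1+\sum_{i<m}z_i=0$ in $(\Cx)^{m-1}$. This is the pair of pants found in \cite[\S1.5]{CL}.

\subsection{Necessity of the hypotheses}

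\begin{exmp}\label{counter1}
We first compute the mirror of $U'=\C^2\setminus\{xy=1\}$ from Example \ref{conic}. Put $f=xy-1$ and $\Omega=dx\wedge dy/f$. The functions $x,f$ are coordinates on an open torus on which $\Omega$ is standard. So $P\mapsto(P(x),P(f))$ identifies $\Sk(U')$ with $\Z^2$, and the generating cocharacter $\lambda$ acts by adding $(1,0)$.

Set $u=\theta_{(0,1)}$, $v=\theta_{(0,-1)}$ and $w=\theta_\lambda$, and take $M$ large enough to contain the affine surfaces $\{xy=1+f\}$ and $\{xy'=1+f^{-1}\}$, where $y'=y/f$. Lemma \ref{classical} gives $\theta_{(0,k)}=u^k$ and $\theta_{(0,-k)}=v^k$ for $k>0$.

The product $uv$ has degree zero with respect to $f$, so it is a Laurent polynomial in $w$. By Proposition \ref{teleman} and Lemma \ref{trace}, its coefficients count rational curves on which $f$ has degree one. There are two such curves, because the zero of $1+f$ belongs either to $x$ or to $y$. After rescaling, $uv=1+w$. So the mirror of $U'$ is $\C^2\setminus\{uv=1\}$, which has Euler characteristic one.

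Now let
\[
Y=(U'\times\C)\setminus(\{x=0\}\times\{0\}),
\]
with $\pi$ the second projection. This brane is not affine, although $\pi$ is smooth and both $U$ and $\pi^{-1}(0)$ are affine. Since $U=U'\times\Cx$, the fibre $\{W_1=1\}$ is the mirror of $U'$. On the other hand, $\pi^{-1}(0)=(\Cx)^2$ has mirror $(\Cx)^2$. So the prediction fails for $Y$.
\end{exmp}

\begin{exmp}\label{counter2}
Let $Y=\C^2\setminus\{0\}$, $\pi=x$ and $D_0=\{y=0\}$. This brane is affine but not relatively Fano. Its mirror is $(\Cx)^2$ with coordinates $W_1,W_0$, so $W_0$ restricts to a coordinate on $\{W_1=1\}$. The fibre $\pi^{-1}(0)=\Cx$ does not meet $D_0$, and its potential is zero. So Theorem \ref{main}(iii) fails without its hypothesis.
\end{exmp}

\appendix

\section{Comparison with the Keel--Yu mirror}

Let $U$ be connected. For $n\geq2$, let $\eta(P_1,\dots,P_n,\beta)$ be the number of maps $\gamma:\PP^1\setminus\{p_i\}\to U$ of class $\beta$, with the contact data of $P_i$ at $p_i$ and with $\gamma(\infty)=y$, where the $p_i$ and $y$ are general. When $U$ is log Calabi--Yau and $M$ is an snc compactification, these are the counts of \cite[Definition 1.1]{KY}, refined from numerical classes to homology classes.

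\begin{lem}\label{trace}
We have $\chi(P_1,\dots,P_n;0,\beta)=\eta(P_1,\dots,P_n,\beta)$.
\end{lem}

\begin{proof}
Take $\Gamma(t,y)=y$ in a coordinate chart of $U$, with the standard boundary condition. A solution extends over the exterior of $\Delta$ as $y+\varphi$, and it takes the value $y$ at $\infty$. So it is one of the maps counted by $\eta$. Conversely, any such map $\gamma(t)$ gives a solution $\gamma(t/\epsilon)$, with punctures $\epsilon p_i$, for small $\epsilon$. This rescaling does not change the count $\eta$.
\end{proof}

Suppose now that $U$ is log Calabi--Yau and contains an open algebraic torus, and let $M$ be a projective snc compactification. Keel and Yu consider the free $\Z[\operatorname{NE}(M)]$-module with basis $\theta_P$, and the multilinear forms
\[
\langle\theta_{P_1},\dots,\theta_{P_n}\rangle=\sum_\beta\eta(P_1,\dots,P_n,\beta)z^\beta .
\]
They prove \cite[Theorem 1.2]{KY} that each of these forms is nondegenerate. They also prove that there is a unique commutative associative product, with unit $\theta_0$, for which $\langle\xi_1,\dots,\xi_n\rangle$ is the coefficient of $\theta_0$ in $\xi_1\cdots\xi_n$.

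\begin{prop}
After extending scalars to the complex group ring of $\operatorname{Hom}(\operatorname{Pic}M,\Z)$, the algebra $A(U)$ is the Keel--Yu algebra.
\end{prop}

\begin{proof}
This extension of $\Z[\operatorname{NE}(M)]$ is a localization followed by a free extension, so the forms stay nondegenerate. By Proposition \ref{algebra} and Lemma \ref{trace}, our product also has the stated relation to the forms. Thus, for either product, $\langle\xi_1\xi_2,\xi_3\rangle=\langle\xi_1,\xi_2,\xi_3\rangle$ for all $\xi_3$. Nondegeneracy shows that the two products agree.
\end{proof}

\end{document}
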